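# Irreducible subgroups of exceptional algebraic groups over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas classified the connected subgroups of an exceptional algebraic group $G$ that lie in no proper parabolic subgroup, when the ground field is algebraically closed. We extend this classification to all separably closed fields of good characteristic. New subgroups occur exactly for $E_7$ in characteristics 5 and 7 and for $E_8$ in characteristic 7. They are not reductive, and those in $E_7$ are maximal. We deduce a description of the completely reducible and the irreducible connected subgroups over an arbitrary field of good characteristic. In every characteristic, we determine how Thomas's classes split over a separably closed field, and for which pairs $(G,p)$ they exhaust the irreducible connected subgroups.

## 1. Introduction

Let $G$ be a connected reductive group over a field $k$ of characteristic $p>0$. A *subgroup* is a smooth closed $k$-subgroup, and *conjugate* means $G(k)$-conjugate. In particular, parabolic and Levi subgroups are defined over $k$. Following Serre [Se], a subgroup $X$ is *$G$-completely reducible* ($G$-cr) if every parabolic subgroup containing $X$ has a Levi subgroup containing $X$. It is *$G$-irreducible* if no proper parabolic subgroup contains it. We call $X$ *absolutely irreducible* if $X_{\bar k}$ is $G_{\bar k}$-irreducible.

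Suppose that $G$ is simple of exceptional type. For $k=\bar k$, Thomas [Th] classified the irreducible connected subgroups, starting from the maximal connected subgroups found by Liebeck and Seitz [LS]. (For $E_8$ with $p=3$, one must add the maximal subgroup $F_4$ found later in [CST], and take account of its subgroups.) All these subgroups are semisimple [LiT]. Litterick and Thomas then classified the $G$-cr connected subgroups [LT2] and, in good characteristic, the remaining connected reductive subgroups [LT1]. Recall that $p$ is *good* if $p\ge5$, with $p\ge7$ for $E_8$.

Complete reducibility is unaffected by separable field extensions [BMR]. These results therefore also govern perfect fields, and the general problem reduces to separably closed fields. There, irreducibility need not imply absolute irreducibility. For exceptional groups in characteristic 2, Uchiyama [U] and Bannuscher, Litterick and Uchiyama [BLU] gave subgroups that are $G$-cr over $k$ but not over $\bar k$. Sercombe [Sr] studied the maximal connected subgroups of maximal rank over arbitrary fields.

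Our main theorem solves the problem in good characteristic. We write $R_{E/k}$ for Weil restriction.

**Theorem 1.** *Let $G$ be an adjoint simple group of exceptional type over a separably closed field $k$ of good characteristic $p$.*

1. *A connected subgroup of $G$ is $G$-irreducible if and only if it is absolutely irreducible or is conjugate to a subgroup in Table 1.*
2. *Extension of scalars is a bijection from the conjugacy classes of absolutely irreducible connected subgroups to the classes of irreducible connected subgroups of $G_{\bar k}$.*
3. *The subgroups in Table 1 are pairwise non-conjugate, and none is absolutely irreducible.*

**Table 1.** Here $E\subset\bar k$ runs over the purely inseparable extensions of $k$ of degree $p$.

| $G$ | $p$ | Subgroup | Isomorphism type | Classes indexed by |
|---|---|---|---|---|
| $E_7$ | 5 | $Y_u$ | $R_{k(u)/k}(\mathrm{PGL}_2)$ | $u\in k^{1/5}\smallsetminus k$, modulo $\mathrm{PGL}_2(k)$ |
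| $E_7$ | 7 | $Y_E$ | $R_{E/k}(\mathrm{PGL}_2)$ | $E$ |
| $E_8$ | 7 | $\bar A_1\tilde Y_E<\bar A_1E_7$ | $\mathrm{SL}_2\circ R_{E/k}(\mathrm{SL}_2)$ | $E$ |
| $E_8$ | 7 | $X_{E,r}\hookrightarrow\bar A_1\tilde Y_E$ via $(1^{[r]},1)$ | $R_{E/k}(\mathrm{PGL}_2)$ | $E$ and $r\ge1$ |

In the first row $\mathrm{PGL}_2(k)$ acts by Möbius transformations. The subgroups are constructed in Sections 7 and 8. The table is empty when $k=\bar k$.

Over $\bar k$, the Lie algebras of $Y_u$ and $Y_E$ become $\mathfrak{sl}_2\otimes\bar k[t]/(t^p)$. Premet and Stewart [PS] found subalgebras of this form in the same types and characteristics, as socles of their *exotic semidirect products*. Their work suggested where to look, although our proofs do not use it.

The next two theorems hold in all characteristics. The first shows that part (2) above can fail for bad primes, in a way that can be read from Thomas's lattice of overgroups.

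**Theorem 2.** *Let $G$ be adjoint simple of exceptional type over a separably closed field $k$. Every class of irreducible connected subgroups of $G_{\bar k}$ has a representative $X$ defined over $\overline{\mathbb F}_p$.*

*Among the infinitesimal group schemes $Z(M)^\circ$, for $M$ a connected overgroup of $X$ of maximal rank, there is a largest one $D$. Write $D/(D\cap X)\cong\mu_{q_1}\times\dots\times\mu_{q_n}$. Then the conjugacy classes of subgroups of $G$ that are $G(\bar k)$-conjugate to $X$ correspond bijectively to the orbits of the finite group $N_G(X)(k)/X(k)$ on*
$$H^1(k,D/(D\cap X))\cong\prod_i k^\times/(k^\times)^{q_i}.$$

**Theorem 3.** *Let $G$ be adjoint simple of exceptional type over an imperfect separably closed field. Every $G$-irreducible connected subgroup is absolutely irreducible if and only if*
$$p\ge3\ \ (G_2),\qquad p\ge5\ \ (F_4,E_6),\qquad p\ge11\ \ (E_7,E_8).$$

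Theorems 2 and 3 also complete the classification for $(G,p)=(G_2,3)$. For the other bad pairs we construct irreducible subgroups that are not absolutely irreducible, but we do not classify them.

Our first corollary extends the theorem of Liebeck and Seitz.

**Corollary 1.** *Under the hypotheses of Theorem 1, the maximal connected subgroups of $G$ are those that remain maximal connected over $\bar k$, together with the conjugates of $Y_u$ and $Y_E$ in $E_7$.*

For $(G,p)=(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$, let $H$ be a Levi subgroup of $G_{k_s}$ of type $A_4A_1$, $A_4A_2$, $A_6$, $A_6A_1$ respectively. Write $H/Z(H)=\mathrm{PGL}(V)\times\mathrm{PGL}(U)$ with $\dim V=p$.

**Corollary 2.** *Let $G$ be an adjoint absolutely simple group of exceptional type over any field $k$ of good characteristic. A connected subgroup $X$ is $G$-cr if and only if one of the following holds.*

1. *$X_{\bar k}$ is $G_{\bar k}$-cr, and so is given by [Th] and [LT2].*
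2. *$(G,p)$ is one of the four pairs above, and $X_{k_s}$ is conjugate to a subgroup of $H$ with the following two properties. Its image in $\mathrm{PGL}(U)$ is completely reducible. Its image in $\mathrm{PGL}(V)$ is a non-trivial subgroup of $R_{E/k_s}(\mathbb G_m)/\mathbb G_m$, for a field $E\subset\mathrm{End}(V)$ of degree $p$ over $k_s$.*
3. *$X_{k_s}$ is conjugate to a subgroup in Table 1, or to $\tilde Y_E$ or $T_1\tilde Y_E$ in $E_8$ with $p=7$. Here $T_1$ is a maximal torus of $\bar A_1$.*

*Such an $X$ is $G$-irreducible if and only if it centralises no non-trivial split torus of $G$.*

This describes the subgroups up to $G(k_s)$-conjugacy. For the new subgroups of split $E_7$ we also find the $G(k)$-classes.

**Corollary 3.** *Let $G$ be split adjoint of type $E_7$ over any field $k$ of characteristic 5 or 7. The subgroups of $G$ that become conjugate over $k_s$ to a subgroup in Table 1 are classified by the first two rows of that table, read over $k$. They are maximal connected subgroups. There is one class over $\mathbb F_7(t)$, and there are infinitely many over any imperfect field of characteristic 5.*

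## 2. Notation

Until Section 10, $k$ is separably closed and $k_0=\overline{\mathbb F}_p\subseteq k$. Thus tori are split, and $X(k)$ is dense in every subgroup $X$. Finite extensions of $k$ are taken inside $\bar k$. They are purely inseparable, so they have no non-trivial $k$-automorphisms, and $k$-isomorphic ones are equal.

Unless stated otherwise, $G$ is adjoint simple of exceptional type and $\mathfrak g=\mathrm{Lie}(G)$. Centres, centralisers, normalisers and intersections are scheme-theoretic, and cohomology is flat cohomology. The derived group of $X$ is $\mathcal DX$. A connected group is *pseudo-reductive* if it has no non-trivial connected unipotent normal subgroup. A prime is *very good* for a simple group if it is good and, in type $A_{n-1}$, does not divide $n$.

For $(G,p)$ in Table 2, let $\tau$ be the fundamental coweight of the indicated node, in Bourbaki's numbering. It gives a grading $\mathfrak g=\bigoplus\mathfrak g_i$. We take $H=C_G(\tau)$, so that $Z(H)=\tau(\mathbb G_m)$. The table records the standard description [ABS] of the $\mathfrak g_i$ as modules for $\mathrm{SL}(V)\times\mathrm{SL}(U)$.

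**Table 2.**

| $G$ | $p$ | Node | $\dim U$ | $\mathfrak g_1,\ \mathfrak g_2,\ \dots$ | $\dim W_1,\ \dim W_2,\ \dots$ |
|---|---|---|---|---|---|
| $E_6$ | 5 | 3 | 2 | $\Lambda^2V\otimes U,\ \ \Lambda^4V$ | 1, 2 |
| $E_7$ | 5 | 5 | 3 | $\Lambda^2V\otimes U,\ \ \Lambda^4V\otimes\Lambda^2U,\ \ V$ | 4, 3 |
| $E_7$ | 7 | 2 | 1 | $\Lambda^3V,\ \ \Lambda^6V$ | 1, 0, 1 |
| $E_8$ | 7 | 3 | 2 | $\Lambda^5V\otimes U,\ \ \Lambda^3V,\ \ V\otimes U,\ \ \Lambda^6V$ | 3, 2, 1 |

In each row the highest or lowest graded piece is $V$. We use this to regard $V$ as an $H$-module.

Put $z=\mathrm{id}_V\in\mathfrak{sl}(V)\subset\mathfrak g$. Its centraliser in $\mathfrak g$ is $\mathfrak g_0$, and $C_G(z)=H$ since this centraliser is connected [St, Theorem 3.14]. For $1\le m\le(p-1)/2$, the $m$-eigenspace of $\mathrm{ad}\,z$ has the form $\Lambda^mV\otimes W_m$, with $\dim W_m$ as in the table.

Let $\kappa$ be the non-degenerate invariant form on $\mathfrak g$ that restricts to the trace form on $\mathfrak{sl}(V)$. It identifies the $(-m)$-eigenspace with $\Lambda^mV^*\otimes W_m^*$. The surjection
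$$(\pi_V,\pi_U):\mathfrak g_0\to\mathfrak{pgl}(V)\oplus\mathfrak{pgl}(U)$$
has kernel $kz$. For $y,y^*$ in the eigenspaces for $m,-m$, invariance of $\kappa$ gives
$$\operatorname{tr}\big(x\,\pi_V[y,y^*]\big)=\langle xy,y^*\rangle\qquad(x\in\mathfrak{sl}(V)),\tag{2.1}$$
and likewise for $U$. These identities determine $[y,y^*]$ modulo $kz$.

## 3. Preliminaries

**Theorem 3.1.** *Let $G$ be an adjoint simple group of any type.*

1. *If $p$ is very good, centralisers of subgroups of $G$ and of subalgebras of $\mathfrak g$ are smooth* [BMRT, Theorem 1.2].
2. *If $p$ is very good or $(G,p)=(G_2,3)$, every unipotent subgroup of $G(k)$ lies in the unipotent radical of a parabolic subgroup* [Ti, Corollary 2.6].
3. *A normal subgroup of a $G$-cr subgroup is $G$-cr* [U, §3.2]. *A subgroup of a Levi subgroup $L$ is $G$-cr if and only if it is $L$-cr* [BHMR, Theorem 1.4].

By (3), the $G$-cr subgroups are exactly the irreducible subgroups of Levi subgroups.

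**Theorem 3.2** ([CGP, Proposition 1.2.4, Theorems 5.1.1 and 11.1.1]). *Let $X$ be pseudo-reductive.*

1. *If $p\ge5$, then $\mathcal DX$ is a commuting product of normal subgroups of $X$. Each is a central quotient of some $R_{E/k}(J)$, with $E/k$ finite and $J$ a simply connected simple $E$-group.*
2. *The Cartan subgroups of $X$ are commutative and pseudo-reductive. If they are tori and $p\ne2$, then $X$ is reductive.*

**Lemma 3.3.** *Under the hypothesis of Theorem 3.1(2), connected $G$-cr subgroups are pseudo-reductive. If $p$ is very good, a connected irreducible subgroup $X$ has finite centraliser.*

*Proof.* We argue as in [U, §3.2]. A connected unipotent normal subgroup of a $G$-cr group is $G$-cr and lies in the unipotent radical of a parabolic subgroup. Hence it is trivial.

For the second claim, $C=C_G(X)^\circ$ is smooth. It contains no non-trivial torus, since $X$ lies in no proper Levi subgroup. So $C$ is a connected unipotent normal subgroup of the irreducible group $XC$, and $C=1$. ∎

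**Lemma 3.4.** *Every homomorphism $R_{E/k}(\mathbb G_m)\to R_{E_1/k}(\mathbb G_m)$ is given on $E^\times$ by $x\mapsto x^n$ for some integer $n$. If $p\nmid n$, then $E\subseteq E_1$.*

*Proof.* On the maximal torus $\mathbb G_m$ the homomorphism is $x\mapsto x^n$. Each $x\in E^\times$ has $x^q\in k$ for some power $q$ of $p$, and $q$th roots are unique. This gives the formula. If $p\nmid n$, then $k(x^n)=k(x)$. ∎

Now let $E=k(u)$ have degree $p$. Write $\partial f=f'=df/du$, and let $\int f$ be the coefficient of $u^{p-1}$ in $f$. The operators $1,\partial,\dots,\partial^{p-1}$ form an $E$-basis of $\mathrm{End}_k(E)$. Since $\ker\partial=k$, elements $f_1,\dots,f_m$ are independent over $k$ if and only if their Wronskian $\mathrm{Wr}(f_1,\dots,f_m)$ is non-zero.

Take $V=E$. The multiplication operators then form an abelian subalgebra $E\subset\mathfrak{sl}(V)$ containing $z$. For $1\le m\le(p-1)/2$ and $a\in E$, define $\eta_a\in\Lambda^mV^*$ by
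$$\eta_a(f_1\wedge\dots\wedge f_m)=\int a\,\mathrm{Wr}(f_1,\dots,f_m).$$
Let $\xi_a\in\Lambda^mV$ correspond to $\eta_a$ under the isomorphism $V\cong V^*$ given by the form $\int fg$. Put $S_m^+=\{\xi_a\}$ and $S_m^-=\{\eta_a\}$. We regard each as a copy of $E$.

The identity $\mathrm{Wr}(cf_1,\dots,cf_m)=c^m\,\mathrm{Wr}(f_1,\dots,f_m)$ and its linearisation give
$$\Lambda^m(c)\,\xi_a=\xi_{c^ma},\qquad c\cdot\xi_a=m\,\xi_{ca},\qquad c\cdot\eta_a=-m\,\eta_{ca},\tag{3.1}$$
where the dot denotes the Lie algebra action.

We also use $\bar V=E\otimes_k\bar k=\bar k[t]/(t^p)$, where $t=u\otimes1-1\otimes u$. In this ring $f\otimes1$ is the Taylor polynomial $\sum_j f^{(j)}t^j/j!$, and $\int$ extracts the coefficient of $t^{p-1}$.

**Lemma 3.5.** *Let $K\subseteq E$ be a $k$-subspace of dimension greater than $m$, regarded as a subalgebra of $\mathfrak{sl}(V)$. Then $S_m^+$ and $S_m^-$ are the unique simple $K$-submodules of $\Lambda^mV$ and $\Lambda^mV^*$. If $m\ge2$, then $\langle S_m^+,S_m^-\rangle=0$.*

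*Proof.* By the Wronskian criterion, $K\otimes\bar k$ maps onto $\bar k[t]/(t^{m+1})$. So it contains elements $a_j\equiv t^j\pmod{t^{m+1}}$ for $1\le j\le m$.

Identify $\Lambda^m\bar k[t]$ with the alternating polynomials in $m$ variables. As a module over the symmetric polynomials, it is generated by $1\wedge t\wedge\dots\wedge t^{m-1}$. The element $t^j$ acts as the $j$th power sum. The first $m$ power sums generate the symmetric polynomials, because $m<p$. Each $a_j$ acts as the $j$th power sum plus terms of higher degree. Downward induction on degree now shows that $\Lambda^m\bar V$ is a cyclic module for $K\otimes\bar k$.

Every element of $K\otimes\bar k$ acts as a scalar plus a nilpotent operator, so these operators generate a local algebra. Hence $\Lambda^m\bar V$ is not the sum of two proper submodules. The same is then true of $\Lambda^mV$, which therefore has a unique maximal submodule.

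As $K\not\subseteq k$, it generates the field $E$. So $\mathrm{Wr}:\Lambda^mV\to E$ is a simple quotient, and the maximal submodule is $\ker\mathrm{Wr}$. Its annihilator $S_m^-$ is thus the unique simple submodule of $\Lambda^mV^*$. The isomorphism $V\cong V^*$ changes only the sign of the action of $K$, and this gives the claim for $S_m^+$.

If $m\ge2$, then $\binom pm>p$. So $\ker\mathrm{Wr}$ is non-zero and contains $S_m^+$. ∎

## 4. Strategy for the proof of Theorem 1

An irreducible connected subgroup $X$ is pseudo-reductive by Lemma 3.3. If $\mathcal DX$ is semisimple, we show in Section 5 that $X$ is conjugate to a semisimple subgroup defined over $k_0$. It is then covered by [Th].

Otherwise Theorem 3.2 supplies a homomorphism $R_{E/k}(\mathrm{SL}_2)\to G$ with $E\ne k$ and non-zero differential. In Section 6 we use its diagonal subgroup to reduce to Table 2, and then use Lemma 3.5 to locate its root spaces. This leaves explicit candidates for its Lie algebra. In Sections 7 and 8 we prove that the candidates are subalgebras, compute their stabilisers, and find $X$ inside these.

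## 5. Reductive subgroups

**Lemma 5.1.** *Let $X$ be a connected reductive subgroup of $G_{\bar k}$. If $p$ is good or $X$ is irreducible, then some $G(\bar k)$-conjugate of $X$ is defined over $k_0$.*

*Proof.* Over any algebraically closed field there are only countably many classes of such subgroups. This is [LT1, Corollary 11] in the first case, and follows from [Th] and [CST] in the second.

Choose a $k_0$-model $X_0$ of the reductive group $X$. Spreading out, the embedding of $X$ is the generic member of a family of closed embeddings $\iota_s:X_0\to G$, parametrised by an irreducible $k_0$-variety $S$.

Let $\Omega\supset k_0$ be uncountable and algebraically closed. The points of $S(\Omega)$ above the generic point of $S$ give subgroups satisfying the hypothesis on $X$, and so give countably many classes. The remaining points lie in countably many proper closed subsets.

The set of $s$ for which $\iota_s(X_0)$ lies in a given class is constructible. Since $\Omega$ is uncountable, one such set contains a non-empty open subset of $S_\Omega$. It therefore contains a point of $S(k_0)$. This set is then defined over $k_0$, and being dense it contains the generic point. ∎

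**Lemma 5.2.** *Suppose that $p$ is good. Connected reductive subgroups of $G$ that are $G(\bar k)$-conjugate are conjugate. A connected reductive subgroup is irreducible, or $G$-cr, if and only if it has that property over $\bar k$.*

*Proof.* Let $g\in G(\bar k)$ conjugate $X$ to $X_1$. Both groups are split. After multiplying $g$ by an element of $X_1(\bar k)$, we may assume that it matches pinnings defined over $k$. The resulting isomorphism $X\to X_1$ is then defined over $k$. The elements of $G$ inducing it form a torsor under the smooth group $C_G(X)$, and this torsor has a $k$-point.

For the second claim, we may now assume by Lemma 5.1 that $X$ is defined over $k_0$. By the Nullstellensatz, irreducibility over $k_0$ and over $\bar k$ are equivalent. They are therefore equivalent to irreducibility over the intermediate field $k$.

Finally, take a maximal torus $T$ of $C_G(X)$ defined over $k_0$. Over each of the three fields, $X$ is $G$-cr exactly when it is $C_G(T)$-irreducible. The same argument applies. ∎

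**Proposition 5.3.** *Suppose that $p$ is good. If $X$ is connected and irreducible and $\mathcal DX$ is semisimple, then $X$ is absolutely irreducible.*

*Proof.* Let $R$ be the radical of $X_{\bar k}$. The connected group $[R,X_{\bar k}]$ lies in the finite group scheme $R\cap\mathcal DX_{\bar k}$. Hence $R$ is central, and it is trivial by Lemma 3.3. Now apply Lemma 5.2. ∎

*Proof of Theorem 2.* Lemma 5.1 gives $X$. It is semisimple with finite centraliser [LiT, Lemma 2.1]. Put $D=C_G(X)^\circ$. To determine $D$ we work over $k_0$.

The stabiliser of a non-zero nilpotent element of $\mathfrak g$ lies in a proper parabolic subgroup [K, Corollary 3.5]. So $\mathrm{Lie}(D)$ contains no such element, and $D$ contains no copy of $\alpha_p$. Therefore $D$ is diagonalisable [DG, IV, §3, 3.7].

An infinitesimal diagonalisable subgroup scheme $D$ of a smooth connected affine group $G_0$ lies in a torus. Indeed, a subgroup scheme $\mu_p\le D$ lies in a torus by [B, 11.8]. It then lies in every maximal torus of the smooth group $G_1=C_{G_0}(\mu_p)^\circ$. Now apply induction to $D/\mu_p\le G_1/\mu_p$.

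It follows that $M=C_G(D)^\circ$ is an overgroup of $X$ of maximal rank with $D\le Z(M)^\circ$. Conversely, $Z(M_1)^\circ\le D$ for every overgroup $M_1$ of $X$. So $D$ is the group scheme in the statement.

Put $N=N_G(X)$. Since $\mathrm{Aut}(X)^\circ=X/Z(X)$, we have $N^\circ=XD$. Put $\bar D=N^\circ/X=D/(D\cap X)$. Torsors under smooth $k$-groups are trivial, so
$$G(k)\backslash(G/N^\circ)(k)=H^1(k,N^\circ).$$
The map $H^1(k,N^\circ)\to H^1(k,\bar D)$ is injective, because every twisted form of $X$ is smooth. It is surjective because $H^1(k,D)\to H^1(k,\bar D)$ is, as $H^2(k,\mu_q)=0$ for all $q$.

The subgroups to be classified are the $k$-points of $G/N$. The map $G/N^\circ\to G/N$ is an étale torsor under the constant group $N/N^\circ=N(k)/X(k)$. So $(G/N)(k)$ is the quotient of $(G/N^\circ)(k)$ by this group. The theorem follows, using Kummer theory to compute $H^1(k,\bar D)$. ∎

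## 6. Weil restrictions of $\mathrm{SL}_2$

In Sections 6–8, $p$ is good.

**Lemma 6.1.** *Let $G_0$ be a semisimple group with fundamental group of order prime to $p$. Let $\psi:R_{E/k}(\mathbb G_m)\to G_0$ be a homomorphism with $E\neq k$. Put $\lambda=\psi|_{\mathbb G_m}$, and suppose that $h=d\lambda(1)\ne0$. Let $M$ be a Levi subgroup of a parabolic subgroup of $C_{G_0}(\lambda)$ containing $\operatorname{im}\psi$.*

*Then $M$ has a simple factor of type $A_{n-1}$ with $p\mid n$. Moreover, $h$ lies in the sum of the centres of the Lie algebras of such factors.*

*Proof.* Project $\psi$ to $M$ and compose with a character $\chi$ of $M$. Lemma 3.4 gives $p\mid\langle\chi,\lambda\rangle$. So, for a maximal torus $T$ of $M$,
$$\lambda\in X_*(T\cap\mathcal DM)+pX_*(T).$$
The coroot lattice of $M$ has index prime to $p$ in $X_*(T\cap\mathcal DM)$. Hence $h$ is an $\mathbb F_p$-combination of the simple coroots of $M$.

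Every root of $M$ vanishes on $h$. The coefficients therefore form a non-zero null vector of the Cartan matrix of $M$ modulo $p$. For $p\ge5$, only the factors $A_{n-1}$ with $p\mid n$ have singular Cartan matrix. ∎

For each $E$ of degree $p$, fix an identification $V=E$. We call the following subspaces of $\mathfrak g$ *standard*.

* For $p=7$ and $G=E_7$ or $E_8$, the subspace
$$\mathfrak s(E)=S_3^-\oplus E\oplus S_3^+.$$
* For $p=5$ and $G=E_7$, the subspaces
$$\mathfrak s(E,v)=E\ell\oplus E\oplus Ev.$$
Here $v\in S_2^+\otimes U=E^3$ has coordinates independent over $k$, and $\ell\in S_2^-\otimes U^*=E^3$ is non-zero with $v\cdot\ell=v'\cdot\ell=0$.

In the second case $v,v',v''$ are independent over $E$, by the Wronskian criterion. So $Ev$ determines $E\ell$, and $v''\cdot\ell\ne0$.

**Lemma 6.2.** *Let $(G,p)$ be in Table 2, and let $v\in S_2^+\otimes W_2$ and $\ell\in S_2^-\otimes W_2^*$. Then $[v,\ell]\in E$ if and only if $v\cdot\ell=v'\cdot\ell=0$. In that case $[v,\ell]\equiv c\,(v''\cdot\ell)\pmod{kz}$, for a fixed $c\in E^\times$.*

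*Proof.* By (2.1) and Lemma 3.5, $\pi_U[v,\ell]=0$.

Use the form $\int fg$ to identify $\Lambda^2V$ and $\Lambda^2V^*$ with the skew-adjoint operators on $E$. An element $x\in\mathfrak{sl}(V)$ acts on the first by $A\mapsto xA+Ax^*$, and the pairing is a non-zero multiple of $\operatorname{tr}(AB)$. So $\langle xA,B\rangle$ is a fixed non-zero multiple of $\operatorname{tr}(xAB)$.

The operators $\delta_a=a\partial+\frac12a'$ are skew-adjoint and satisfy $b\delta_a+\delta_ab=2\delta_{ba}$. By Lemma 3.5 they make up $S_2^\pm$. This parametrisation differs from the earlier one by a factor in $E^\times$, which affects only $c$.

By (2.1), $\pi_V[v,\ell]$ is therefore a fixed non-zero multiple of the class of
$$\sum_i\delta_{v_i}\delta_{\ell_i}=(v\cdot\ell)\,\partial^2+\left(\tfrac32\,v\cdot\ell'+\tfrac12\,v'\cdot\ell\right)\partial+\left(\tfrac12\,v\cdot\ell''+\tfrac14\,v'\cdot\ell'\right).$$
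If $v\cdot\ell=0$, then $v\cdot\ell'=-v'\cdot\ell$, and the coefficient of $\partial$ is $-v'\cdot\ell$. If this also vanishes, then $v\cdot\ell''=-v'\cdot\ell'=v''\cdot\ell$, and the last term is $\frac14\,v''\cdot\ell$. ∎

**Proposition 6.3.** *Let $\phi:R_{E/k}(\mathrm{SL}_2)\to G$ be a homomorphism with $E\ne k$ and $d\phi\ne0$. Then $(G,p)$ is $(E_7,5)$, $(E_7,7)$ or $(E_8,7)$, the degree $[E:k]$ is $p$, and $\operatorname{im}d\phi$ is conjugate to a standard subspace.*

*Proof.* The $k$-algebra $\mathfrak{sl}_2(E)$ is simple, so $d\phi$ is injective. For $a\in E$, let $e_a,h_a,f_a$ be the images of $a$ times the usual basis elements.

*Step 1: reduction to Table 2.* Let $\psi$ be the restriction of $\phi$ to the diagonal subgroup $R_{E/k}(\mathbb G_m)$. Apply Lemma 6.1, choosing the parabolic subgroup $P$ of $C_G(\lambda)$ to be minimal.

The Levi subgroup $M$ is proper in $G$, so it has semisimple rank at most 7. Hence it has exactly one factor of the kind in that lemma, and this factor has type $A_{p-1}$. This forces $(G,p)$ to be in Table 2.

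Each of these groups has a single class of Levi subgroups of type $A_{p-1}$. After conjugation, the factor is $\mathrm{SL}(V)$ and $h_1$ is a non-zero multiple of $z$. In particular, $C_G(\lambda)\le C_G(z)=H$.

*Step 2: the diagonal subalgebra.* By minimality of $P$, the commutative group $\psi(E^\times)$ acts irreducibly on $V$. It therefore spans a field $E_1\subset\mathrm{End}(V)$ of degree $p$.

By Lemma 3.4, $\psi(x)$ acts as $x^n$ for some $n$. Here $p\nmid n$, because $h_1$ acts non-trivially. So $E=E_1$ has degree $p$.

The map $H(k)\to\mathrm{PGL}(V)(k)$ is surjective. We may thus assume that $E$ acts through the fixed identification $V=E$. Then
$$h_a=na+\nu(a),\qquad na\in E\subset\mathfrak{sl}(V),\quad\nu(a)\in\mathfrak{sl}(U).$$

*Step 3: the root spaces.* Interchanging the two roots of $\mathrm{SL}_2$ if necessary, we have
$$e_a\in\Lambda^mV\otimes W_m,\qquad f_a\in\Lambda^mV^*\otimes W_m^*,$$
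where $1\le m\le(p-1)/2$ and $nm\equiv2\pmod p$.

Suppose that $m=1$. By (2.1), $\pi_V[e_u,f_1]$ is represented by an endomorphism of rank at most $\dim W_1<p$. But its representatives are the elements of $nu+k$, which are all invertible. So $m\ge2$.

The subalgebra $\nu(E)$ of $\mathfrak{sl}(U)$ is abelian. As $\dim U\le3$, it has dimension at most $\dim U-1$. Table 2 now shows that $K=\ker\nu$ has dimension greater than $(p-1)/2$.

The spaces $\{e_a\}$ and $\{f_a\}$ are simple $K$-modules, and $K$ acts trivially on $W_m$. By Lemma 3.5 they lie in $S_m^+\otimes W_m$ and $S_m^-\otimes W_m^*$. That lemma and (2.1) then give $\nu=0$. By (3.1), the two spaces are $E$-lines, say $Ev$ and $E\ell$.

*Step 4: the cases.* If $m=3$, then $p=7$ and $\dim W_3=1$. So the image of $d\phi$ is $\mathfrak s(E)$.

If $m=2$, then $[Ev,E\ell]=E$. Lemma 6.2 gives $v\cdot\ell=v'\cdot\ell=0$ and $v''\cdot\ell\ne0$. Thus $v''\notin Ev+Ev'$. Also $v'\notin Ev$, since otherwise $v''\in Ev$. So $v,v',v''$ are independent and $\dim W_2\ge3$. By Table 2, $(G,p)=(E_7,5)$, and the image is $\mathfrak s(E,v)$. ∎

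## 7. Irreducible subgroups of $G=E_7$

Let $\mathfrak s=\mathfrak s_-\oplus E\oplus\mathfrak s_+$ be a standard subspace, with $\mathfrak s_\pm\subset\mathfrak g_{\pm1}$. Put $m=2$ if $p=5$ and $m=3$ if $p=7$. Up to a scalar, the bracket $\mathfrak g_1\times\mathfrak g_1\to\mathfrak g_2$ is the exterior product, taken in both tensor factors when $p=5$. The same holds in negative degrees.

**Proposition 7.1.** *The subspace $\mathfrak s$ is a subalgebra isomorphic to $\mathfrak{sl}_2(E)$.*

*Proof.* It suffices to prove that
$$[\mathfrak s_\pm,\mathfrak s_\pm]=0\qquad\text{and}\qquad0\ne[\mathfrak s_+,\mathfrak s_-]\subseteq E.\tag{7.1}$$
Indeed, choose $E$-generators $e,f$ of $\mathfrak s_\pm$ and put $\gamma(a,b)=[ae,bf]\in E$. The Jacobi identity, (3.1) and (7.1) give $a_1\gamma(a,b)=a\gamma(a_1,b)$, and similarly in the second variable. So $\gamma(a,b)=ab\,\gamma(1,1)$ with $\gamma(1,1)\neq0$. After rescaling, these are the relations of $\mathfrak{sl}_2(E)$.

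*The case $p=5$.* The second part of (7.1) follows from Lemma 6.2.

For the first part, identify $\Lambda^4V\cong V^*$ with $E$, so that $c\in E$ acts as $-c=4c$. The symmetric map $\beta(a,b)=\xi_a\wedge\xi_b$ then satisfies
$$\beta(ca,b)+\beta(a,cb)=2c\,\beta(a,b).$$
Taking $a=b=1$ gives $\beta(c,1)=c\,\beta(1,1)$. Taking $b=1$ then gives $\beta(a,c)=ac\,\beta(1,1)$.

So, for a basis $w_i$ of $U$, the bracket $[av,bv]$ is a multiple of
$$\sum_{i,j}ab\,v_iv_j\,\beta(1,1)\otimes w_i\wedge w_j=0.$$
The argument for $\mathfrak s_-$ is the same.

*The case $p=7$.* We compute in $\bar V=\bar k[t]/(t^7)$, where
$$\mathrm{Wr}(t^i,t^j,t^l)=\Delta(i,j,l)\,t^{i+j+l-3},\qquad\Delta(i,j,l)=(j-i)(l-i)(l-j).$$
Thus $\eta_a$ vanishes on monomials of total degree greater than 9. The basis dual to $(t^i)$ is $(t^{6-i})$, so $\xi_a$ is a combination of monomials of total degree at least 9.

Every $\eta_a\wedge\eta_b$ vanishes on $t\wedge t^2\wedge\dots\wedge t^6$, which has degree $21>18$. These products therefore span a proper $E$-submodule of the simple module $\Lambda^6V^*$. So they are zero. Transporting by $V\cong V^*$ gives $\xi_a\wedge\xi_b=0$.

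Define $\Phi\in\mathrm{End}_k(E)$ by
$$\operatorname{tr}(x\Phi)=\langle x\xi_a,\eta_b\rangle\qquad(x\in\mathfrak{gl}(V)).$$
Over $\bar k$, the right side vanishes whenever $x$ strictly raises degree. Hence $\Phi$ preserves the ideal $t\bar V$. This ideal is the kernel of the multiplication map $E\otimes\bar k\to\bar k$. Applying $\Phi$ to $c\otimes1-1\otimes c$ gives $\Phi(c)=c\,\Phi(1)$. So $\Phi\in E$, and $[\xi_a,\eta_b]\in E$ by (2.1).

It remains to find a non-zero bracket. Let $x$ be the projection of $\bar V$ onto $\bar kt^3$ along the other monomials. Choose $y\in\mathfrak g_0\otimes\bar k$ lifting its class in $\mathfrak{pgl}(\bar V)$. Then $y$ acts on $\Lambda^3\bar V$ as $x$ plus a scalar. Since $\langle\xi_1,\eta_1\rangle=0$, we obtain
$$\kappa(y,[\xi_1,\eta_1])=\langle x\xi_1,\eta_1\rangle=-\sum_{j=1}^3\Delta(3-j,3,3+j)^2=-\sum_{j=1}^3 4j^6=-12\ne0.$$
This proves (7.1). ∎

**Proposition 7.2.** *We have $C_G(\mathfrak s)=1$. The Zariski closure $Y$ of the stabiliser of $\mathfrak s$ in $G(k)$ is isomorphic to $R_{E/k}(\mathrm{PGL}_2)$ and has Lie algebra $\mathfrak s$. Moreover, $Y$ is $G$-irreducible.*

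*Proof.* Write $\mathfrak s_+=Ev\subseteq E\otimes U$, with $v=1$ when $p=7$. The centraliser is smooth, so it suffices to consider $g\in C_G(\mathfrak s)(k)$.

Such a $g$ fixes $z$, so lies in $H$. Its image in $\mathrm{PGL}(V)$ centralises $E$, so is represented by some $c\in E^\times$. Thus $g$ acts on $\mathfrak g_1$ as $\Lambda^m(c)\otimes y$ with $y\in\mathrm{GL}(U)(k)$, and $c^myv=v$ by (3.1).

So $c^{-m}$ is an eigenvalue of $y$, and has degree at most 3 over $k$. Hence $c\in k$, and we may take $c=1$. The coordinates of $v$ are independent over $k$, so $y=1$. Therefore $g\in\tau(\mathbb G_m)$ and $g$ acts trivially on $\mathfrak g_1$, which gives $g=1$.

A $k$-automorphism of $\mathfrak{sl}_2(E)$ acts trivially on its centroid $E$. It is therefore $E$-linear, and lies in $\mathrm{PGL}_2(E)$. So $Y$ embeds in $R_{E/k}(\mathrm{PGL}_2)$.

To prove surjectivity, let $x\in\mathfrak g_1$. The unipotent group with Lie algebra $\bigoplus_{i>0}\mathfrak g_i$ has class at most 3. By the Campbell–Hausdorff formula, its exponential map is defined over $\mathbb Z[1/6]$. Since $\mathfrak g_i=0$ for $i\ge4$, the identity
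$$\mathrm{Ad}(\exp x)=\sum_{j=0}^4\frac{(\mathrm{ad}\,x)^j}{j!}\qquad\text{on }\bigoplus_{i\ge-1}\mathfrak g_i$$
holds over $\mathbb Z[1/6]$, and hence over $k$.

So $\exp(\mathfrak s_+)$ stabilises $\mathfrak s$ and induces a full root group of $\mathrm{PGL}_2(E)$. Likewise $\exp(\mathfrak s_-)$ induces the opposite root group. These root groups generate a dense subgroup of $R_{E/k}(\mathrm{PGL}_2)$, which proves surjectivity. Moreover, $\mathrm{Lie}(Y)$ contains $\mathfrak s_\pm$, and so equals $\mathfrak s$ by dimension.

Finally, suppose that $Y$ lies in a proper parabolic subgroup, with Levi subgroup $L$. The composite $R_{E/k}(\mathrm{SL}_2)\to Y\to L$ has non-zero differential, because $\mathfrak s$ is not nilpotent. By Proposition 6.3 and the first assertion, the image of this differential has trivial centraliser in $G$. But $Z(L)$ centralises it, a contradiction. ∎

For $p=7$ we write $Y_E$ for $Y$. For $p=5$ we write $Y_u$ when $E=k(u)$ and $v=(1,u,u^2)$.

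**Proposition 7.3.** *The subgroups $Y$ of Proposition 7.2 are classified up to conjugacy by the first two rows of Table 1.*

*Proof.* Two such groups are conjugate exactly when their Lie algebras are. The field $E$ is an invariant, being the centroid of $\mathfrak s$. This settles $p=7$.

Let $p=5$, and suppose that $g\in G(k)$ maps $\mathfrak s(E,v)$ to $\mathfrak s(E,v_1)$. In both algebras $z$ is the semisimple member of an $\mathfrak{sl}_2$-triple. Such elements are conjugate under $\mathrm{PGL}_2(E)$, so we may assume that $g$ fixes $z$.

Then $g\in H(k)$ normalises the field $E\subset\mathrm{End}(V)$, and hence centralises it. As in the previous proof, $g$ acts on $E\otimes U$ as $c^2\otimes y$. So $Ev_1=E\,yv$. Conversely, $H(k)$ maps onto $\mathrm{PGL}(V)(k)\times\mathrm{PGL}(U)(k)$, so every $y$ occurs.

The classes with given $E$ thus correspond to the $\mathrm{PGL}_3(k)$-orbits of points $[v]\in\mathbb P^2(E)$ lying on no $k$-line.

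Passing through such a point imposes five linear conditions on the six coefficients of a $k$-conic. So the point lies on a $k$-conic. This conic is smooth, since a singular conic is a union of $k$-lines. It is unique by Bézout's theorem, since the point has degree 5.

All smooth $k$-conics are equivalent to $\{(1:s:s^2)\}$, whose stabiliser is $\mathrm{PGL}_2(k)$. The orbits therefore correspond to those of $\mathrm{PGL}_2(k)$ on $E\smallsetminus k$. ∎

Let $\tilde Y$ be the preimage of $Y$ in the simply connected group of type $E_7$. The group $Y$ contains $\tau(\mathbb G_m)$, and the fundamental coweights of nodes 2 and 5 are not in the coroot lattice. Hence $\tilde Y$ is a connected double cover of $Y$. Theorem 3.2(1) gives
$$\tilde Y\cong R_{E/k}(\mathrm{SL}_2).\tag{7.2}$$

## 8. Irreducible subgroups of $G=E_8$

Let $p=7$, $\bar A_1=\mathrm{SL}(U)$ and $\mathfrak s=\mathfrak s(E)$. The centraliser of $\bar A_1$ is a simply connected group $E_7$, and $\mathfrak s$ is the standard subalgebra of its Lie algebra. So $\mathfrak s=\mathrm{Lie}(\tilde Y_E)$. The groups $\bar A_1$ and $\tilde Y_E$ have the same centre, generated by $\tau(-1)$.

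Apply the centraliser calculation in Proposition 7.2 to $\mathfrak g_2=\Lambda^3V$. It shows that an element of $C_G(\mathfrak s)(k)$ lies in $\bar A_1(k)\,\tau(c)$ for some $c$ with $c^2=1$. Thus
$$C_G(\mathfrak s)=\bar A_1,\tag{8.1}$$
and every subgroup stabilising $\mathfrak s$ lies in $\bar A_1\tilde Y_E$.

For $r\ge1$, raising matrix entries to the power $p^r$ defines a $k$-homomorphism $F^r:R_{E/k}(\mathrm{SL}_2)\to\mathrm{SL}_2=\bar A_1$. Let $\iota:R_{E/k}(\mathrm{SL}_2)\to\tilde Y_E$ be an isomorphism. We define $X_{E,r}$ to be the image of $g\mapsto F^r(g)\iota(g)$. This map has kernel $\{\pm1\}$. So $X_{E,r}\cong R_{E/k}(\mathrm{PGL}_2)$, and its Lie algebra is $\mathfrak s$.

**Lemma 8.1.** *Let $\phi$ be as in Proposition 6.3, with $G=E_8$. Up to conjugacy, either $\phi$ is an isomorphism onto $\tilde Y_E$, or its image is $X_{E,r}$ for some $r\ge1$. The groups $X_{E,r}$ are irreducible and pairwise non-conjugate.*

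*Proof.* After conjugation, $\operatorname{im}d\phi=\mathfrak s$ and $d\phi=d\iota$. By (8.1), $\theta(g)=\phi(g)\iota(g)^{-1}$ defines a homomorphism to $\bar A_1$. Its source is perfect, so $\theta$ is trivial or surjective.

Suppose that $\theta$ is surjective. Over $\bar k$ it kills the unipotent radical, so it factors through the reductive quotient. On $k$-points, the quotient map is the inclusion $\mathrm{SL}_2(E)\subset\mathrm{SL}_2(\bar k)$. Thus $\theta$ is determined by its restriction to $\mathrm{SL}_2\le R_{E/k}(\mathrm{SL}_2)$.

This restriction is an isogeny, so it is $\bar A_1(k)$-conjugate to the $p^r$-power map for some $r\ge0$. The same formula then gives $\theta$ on $\mathrm{SL}_2(E)$. The values must lie in $\mathrm{SL}_2(k)$, so $r\ge1$. This proves the first assertion.

By (8.1), $X_{E,r}$ has finite centraliser. Suppose that it lies in a proper parabolic subgroup. Projecting to a Levi subgroup gives a homomorphism $\phi_1$ as in Proposition 6.3, whose image is centralised by a non-trivial torus. By the first assertion, $\phi_1$ is injective. But $\phi_1(-1)=1$, a contradiction.

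Finally, the class of $X_{E,r}$ determines $E$, the centroid of its Lie algebra. It also determines $r$, since a coroot of $X_{E,r}$ has weights $0,\pm2p^r$ on the Lie algebra of $C_G(\mathfrak s)$. ∎

We now return to a general exceptional group in good characteristic.

**Proposition 8.2.** *Let $X\le G$ be pseudo-reductive, with $\mathcal DX$ not semisimple. Then $X$ is conjugate to a subgroup in Table 1, or to $\tilde Y_E$ or $T_1\tilde Y_E$ in $E_8$ with $p=7$.*

*Proof.* By Theorem 3.2, $X$ has a normal subgroup $X_1$ that is a central quotient of $R_{E/k}(J)$ with $E\ne k$. A simple root $\alpha$ of $J$ gives a homomorphism $\phi$ as in Proposition 6.3. We may assume that $\mathfrak s=\operatorname{im}d\phi$ is standard. By Proposition 7.2 and (8.1), its centraliser in $\mathfrak g$ has dimension at most 3.

Suppose that $J$ has a simple root $\beta$ adjacent to $\alpha$. There is a cocharacter $\mu$ with $\langle\alpha,\mu\rangle=0$ and $\langle\beta,\mu\rangle\in\{1,2,3\}$. The space $E\,d\mu(1)$ meets the centre of $\mathrm{Lie}(J)$ trivially, so it embeds in the centraliser of $\mathfrak s$. It has dimension $p>3$, a contradiction.

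So $J=\mathrm{SL}_2$, and $X$ stabilises $\mathrm{Lie}(X_1)=\mathfrak s$. In $E_7$ this gives $X=Y$, by dimension.

In $E_8$ we obtain $X=X_1B$, where $B=(X\cap\bar A_1)^\circ$. The group $B$ is smooth, because $X\to R_{E/k}(\mathrm{PGL}_2)$ is surjective on Lie algebras. It is normal in $X$, and hence pseudo-reductive. A proper connected subgroup of $\mathrm{SL}_2$ lies in a Borel subgroup, as $p$ is odd. So $B$ is $1$, $T_1$ or $\bar A_1$, up to conjugacy.

If $X_1=\tilde Y_E$, we are done. If $X_1=X_{E,r}$, then $B$ is normal in $\bar A_1$, and $X$ is $X_{E,r}$ or $\bar A_1\tilde Y_E$. ∎

*Proof of Theorem 1.* Let $X$ be connected and irreducible. It is pseudo-reductive by Lemma 3.3. The groups $\tilde Y_E$ and $T_1\tilde Y_E$ lie in a proper Levi subgroup. So Propositions 5.3 and 8.2 show that $X$ is absolutely irreducible or is conjugate to a subgroup in Table 1.

The groups in Table 1 are irreducible by Proposition 7.2 and Lemma 8.1. This proves (1). Part (2) follows from Lemmas 5.1 and 5.2.

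Non-conjugacy follows from Proposition 7.3, Lemma 8.1 and the isomorphism types. The groups in Table 1 are not reductive, so they are not absolutely irreducible. This proves (3). ∎

## 9. Bad characteristic

*Proof of Theorem 3.* For good $p$ the result is contained in Theorem 1.

Suppose next that $p$ is bad and $(G,p)\ne(G_2,3)$. Deleting a suitable node with mark $p$ from the extended Dynkin diagram gives a subsystem subgroup $M=A_{p-1}B$, with $B$ as follows.

| $p$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| 2 | $\tilde A_1$ | $C_3$ | $A_5$ | $D_6$ | $E_7$ |
| 3 | | $\tilde A_2$ | $A_2^2$ | $A_5$ | $E_6$ |
| 5 | | | | | $A_4$ |

Here $Z=Z(M)\cong\mu_p$ and $M=C_G(Z)^\circ$. In each case the deleted root restricts to a weight of $B$ outside its root lattice. So $B$ has non-trivial centre, which must be $Z$. It follows that $M/B\cong\mathrm{PGL}_p$.

Choose $E/k$ of degree $p$. Let $X$ be the preimage in $M$ of the familiar irreducible unipotent subgroup $R_{E/k}(\mathbb G_m)/\mathbb G_m$ of $\mathrm{PGL}_p$. Then $X$ is smooth and connected. It is not semisimple, so it is not absolutely irreducible.

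Suppose that $X$ lies in a proper parabolic subgroup $P$. The group scheme $Z$ lies in a torus of $B$, and hence in a maximal torus $T$ of $P$. Then $T\le C_G(Z)^\circ=M$. The parabolic subgroup $P$ is defined by a non-trivial cocharacter of $T$. As $M$ is semisimple, $P\cap M$ is a proper parabolic subgroup of $M$.

Since $P\cap M$ contains $B$, its image in $\mathrm{PGL}_p$ is a proper parabolic subgroup containing $X/B$. This is a contradiction, so $X$ is irreducible.

It remains to treat $(G,p)=(G_2,3)$. Let $X$ be connected and irreducible. It is pseudo-reductive by Lemma 3.3, so it has a non-trivial maximal torus $T$. The group $C_G(T)$ is a torus or $\mathrm{GL}_2$.

As $k$ has no quadratic extensions, the commutative group $C_X(T)$ is triangularisable over $k$. It is therefore the product of $T$ and a connected unipotent subgroup. By Theorem 3.2(2), $C_X(T)=T$ and $X$ is reductive. Being irreducible, $X$ is semisimple.

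All connected reductive subgroups of $G_{\bar k}$ are completely reducible in this characteristic [Sw]. If $X$ is not absolutely irreducible, then $X_{\bar k}$ is therefore the derived group of a proper Levi subgroup. In that case $\mathcal DC_G(T)$ is the subgroup $A_1$ for the orthogonal root. It is defined over $k$ and centralises $X$, which contradicts irreducibility. ∎

## 10. Corollaries

*Proof of Corollary 1.* A maximal connected subgroup is parabolic or irreducible. By Section 5, a proper absolutely irreducible connected subgroup is conjugate to one defined over $k_0$. It therefore lies in a subgroup that is maximal connected over $\bar k$. The subgroups of $E_8$ in Table 1 lie properly in $\bar A_1E_7$. So it remains to show that $Y<E_7$ is maximal.

A connected subgroup properly containing $Y$ is irreducible. It is absolutely irreducible, by Theorem 1 and dimension. So if $Y$ is not maximal, it lies in one of the reductive maximal connected subgroups $M$ of [LS, Corollary 2].

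The groups $\bar A_1D_6$, $\bar A_2A_5$ and $A_7$ have non-trivial centre, whereas $C_G(Y)=1$. All other $M$ have simple factors among $A_1,A_2,G_2,C_3,F_4$. These are excluded by Lemma 6.1, applied with $G_0=M$. ∎

*Proof of Corollary 2.* A $G$-cr subgroup is irreducible exactly when it lies in no proper Levi subgroup. This gives the last assertion. For the rest we may assume that $k=k_s$, by [BMR, Theorem 1.1].

A group as in (1) is reductive, and is $G$-cr by Lemma 5.2. A group as in (2) is $H$-cr, since any element of $E\smallsetminus k$ acts irreducibly on $V$. A group as in (3) is irreducible in $G$ or in a Levi subgroup of type $E_7$. So all of them are $G$-cr.

Conversely, let $X$ be $G$-cr. It is pseudo-reductive, and it is irreducible in some Levi subgroup $L$. If $\mathcal DX$ is not semisimple, Proposition 8.2 gives (3). Otherwise the radical $R$ of $X_{\bar k}$ is central, as in Proposition 5.3.

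Consider the image of $X$ in a simple factor $L_0$ of $L/Z(L)$. If $L_0$ is not of type $A_{p-1}$, then $p$ is very good for $L_0$. In that case $R$ has trivial image, by Lemma 3.3.

If $L_0$ has type $A_{p-1}$, then $(G,p)$ is in Table 2. We may assume that $L\le H$ and $L_0=\mathrm{PGL}(V)$. Then $V$ is a simple $X$-module. Its endomorphism algebra is a field $E$, as $k$ is separably closed, and $[E:k]$ divides $p$. If $[E:k]=p$, we obtain (2). If $E=k$, the image of $X$ in $L_0$ is absolutely irreducible, and again $R$ has trivial image.

So unless (2) holds, $R\le Z(L)_{\bar k}$ and $X$ is reductive. Lemma 5.2 then gives (1). ∎

*Proof of Corollary 3.* For $E$ or $u$ given over $k$, the standard subalgebra is defined over $k$. Its stabiliser is therefore Galois-stable. So $Y$ descends to a $k$-subgroup isomorphic to $R_{E/k}(\mathrm{PGL}_2)$. It is maximal connected by Corollary 1.

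Now let $X$ be any subgroup as in the statement. Its parameter over $k_s$ is Galois-invariant. For $p=7$, the corresponding field descends uniquely to $k$.

For $p=5$, the group $\mathrm{PGL}_2(k_s)$ acts freely on $k_s^{1/5}\smallsetminus k_s$. An invariant orbit thus defines a cocycle in $\mathrm{PGL}_2(k_s)$, whose conic has a point over a finite purely inseparable extension of $k$. This extension has odd degree, so the conic is split by Springer's theorem. Hence the orbit contains an element of $k^{1/5}$, which is unique up to $\mathrm{PGL}_2(k)$.

So $X$ is $G(k_s)$-conjugate to $Y$, for a unique parameter over $k$. By Proposition 7.2, $Y(k_s)$ is the full normaliser of $Y$ in $G(k_s)$. The $G(k)$-classes with this parameter therefore correspond to the kernel of $H^1(k,Y)\to H^1(k,G)$.

By (7.2), the composite of this map with the connecting map $H^1(k,G)\to H^2(k,\mu_2)$ is
$$H^1(E,\mathrm{PGL}_2)\to H^2(E,\mu_2)=H^2(k,\mu_2).$$
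This sends a quaternion algebra to its Brauer class, and so has trivial kernel. Each parameter thus gives exactly one class.

The field $\mathbb F_7(t)$ has a unique purely inseparable extension of degree 7. For $p=5$, each $\mathrm{PGL}_2(k)$-orbit in $E\smallsetminus k$ lies in a proper closed subset of the five-dimensional $k$-space $E$. An imperfect field is infinite, so there are infinitely many orbits. ∎
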